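\documentclass{amsart}

\usepackage{amsmath, amsthm, amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{defi}[thm]{Definition}

\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\area}{area}
\newcommand{\HH}{\mathbb{H}^2}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{An elementary proof of the finiteness of ortho-integral surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A compact hyperbolic surface with geodesic boundary is ortho-integral (OI) if all of its orthogeodesics have integer cosh-length. Doan and Le proved that each topological type carries a finite, nonzero number of OI surfaces. We give a short proof of this theorem, and of its extension to cosh-lengths with a fixed denominator, using only linear algebra in the hyperboloid model and an area count. The same method recovers the existence of infinitely many commensurability classes and shows that the double of every OI surface is arithmetic.
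\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a compact hyperbolic surface with nonempty geodesic boundary. An \emph{orthogeodesic} of $X$ is a geodesic arc that is perpendicular to $\partial X$ at its two ends. The lengths of these arcs carry a good deal of geometric information. They determine the length of $\partial X$ by an identity of Basmajian \cite{Bas93}, and the area of $X$ by an identity of Bridgeman \cite{Bri11}. Masai and McShane \cite{MM23} showed that, within a topological type, they determine $X$ up to finitely many choices. Doan \cite{Doa21} found a recursive way to compute the \emph{ortho cosh-length spectrum}
\[
\mathcal O_{\cosh}(X)=\{\cosh \ell(\eta)\mid \eta \text{ is an orthogeodesic of } X\},
\]
and discovered surfaces on which it consists of integers.

\begin{defi}[\cite{Doa21}]
The surface $X$ is \emph{ortho-integral (OI)} if $\mathcal O_{\cosh}(X)\subset\ZZ$.
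\end{defi}

The purpose of this note is to give a simpler proof of the main theorem of Doan and Le. Throughout, surfaces have negative Euler characteristic.

\begin{thm}[{\cite[Theorem 1.2]{DL25}}]\label{thm:main}
For each genus $g$ and each number $n>0$ of boundary components, there is at least one OI surface, and there are only finitely many up to isometry.
\end{thm}

As in \cite{DL25}, we prove finiteness under the weaker assumption that $\mathcal O_{\cosh}(X)\subset\frac1d\ZZ$ for a fixed $d$ (Theorem~\ref{thm:AOI}). The proof in \cite{DL25}, which is the only earlier one known to us, takes place in moduli space. It bounds the systole from below by applying the recursion of \cite{Doa21} to immersed pairs of pants, and bounds the boundary length from above by an inequality of Bavard \cite{Bav05}. It then combines a version of Mumford's compactness criterion \cite{Mum71} for bordered surfaces with the discreteness of the set of OI surfaces.

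The proof below needs none of these results and does not use moduli space. Up to sign, the cosh-lengths of orthogeodesics are the inner products of the unit normals to the boundary lines of the universal cover. We use this fact twice. First, the normals span a lattice in $\RR^3$ which the holonomy group preserves, and this gives at once the following.

\begin{thm}[{\cite[Theorem 1.3]{DL25}}]\label{thm:trace}
If $\mu$ is a closed geodesic on an OI surface, then $\tr_{\SL}^2(\mu)=4\cosh^2(\ell(\mu)/2)$ is an integer.
\end{thm}

An area count then bounds the diameter of $X$. Second, the inner products of nearby normals determine the matrices of a generating set of the holonomy group. These inner products are bounded integers, so there are finitely many groups.

For existence we use surfaces from \cite[Proposition 5.7]{DL25}, which are tiled by regular right-angled hexagons. Their integrality reduces to the fact that $2\cos(k\pi/3)$ is an integer. Comparing boundary length with area then gives another result of Doan and Le.

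\begin{thm}[{\cite[Theorem 1.4]{DL25}}]\label{thm:comm}
OI surfaces fall into infinitely many commensurability classes.
\end{thm}

Doan and Le also classified the OI pairs of pants and one-holed tori, a result we do not revisit. They checked case by case that the doubles of these surfaces are arithmetic, and observed that arithmeticity of all doubles would give another route to finiteness, through Borel's theorem \cite{Bor81}. The lattice of normals proves this arithmeticity in general.

\begin{thm}\label{thm:double}
The double of every OI surface is arithmetic.
\end{thm}

Theorem~\ref{thm:double} is a by-product and plays no part in our proof of Theorem~\ref{thm:main}.

Several of the ideas we use have earlier sources. Deducing arithmeticity from an integral configuration of normal vectors goes back to Vinberg \cite{Vin67}, and Kontorovich and Nakamura \cite{KN19} use an invariant lattice in a closely related way for sphere packings. Normal vectors appear in \cite[Section 5]{DL25}, partly following a suggestion of McShane, for surfaces built from copies of one hexagon. Bounding the diameter by packing disks is the classical first step toward Mumford's criterion. Passing from a diameter bound to finitely many generating sets follows the pattern of McKean's finiteness theorem for isospectral surfaces \cite{McK72}, with inner products in place of traces.

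\subsection{Organization}
Section~\ref{sec:prelim} sets up the hyperboloid model. Section~\ref{sec:finite} proves Theorem~\ref{thm:trace} and the finiteness in Theorem~\ref{thm:main}. Section~\ref{sec:forms} proves the existence in Theorem~\ref{thm:main}, followed by Theorems~\ref{thm:comm} and~\ref{thm:double}.

\section{Preliminary}\label{sec:prelim}

\subsection{Notation and conventions}
The letter $X$ denotes a compact, connected, orientable hyperbolic surface of genus $g$ with $n>0$ geodesic boundary components. Its area is $2\pi|\chi|$, where $|\chi|=2g-2+n>0$. We count surfaces up to isometry. Recording an orientation and a labeling of the boundary changes the count by a factor of at most $2\cdot n!$.

\subsection{The hyperboloid model}
We refer to \cite[Chapter 3]{Rat06} for the following. Equip $\RR^3$ with the form $\ip xy=x_1y_1+x_2y_2-x_3y_3$, and let
\[
\HH=\{x\in\RR^3\mid \ip xx=-1,\ x_3>0\}.
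\]
The group of orientation-preserving isometries of $\HH$ is $\SO^+(2,1)$. A hyperbolic element of translation length $\ell$ has eigenvalues $e^{\ell},1,e^{-\ell}$.

A vector $u$ with $\ip uu=1$ is the \emph{outward normal} of the half-plane $\{x\in\HH\mid \ip xu\le 0\}$, which is bounded by the line $\delta_u=\HH\cap u^\perp$. The reflection in this line is
\begin{equation}\label{eq:reflection}
\rho_u(v)=v-2\ip vu u.
\end{equation}
The lines $\delta_u$ and $\delta_v$ are perpendicular when $\ip uv=0$. If they are a positive distance apart and each lies in the half-plane of the other, then
\begin{equation}\label{eq:distance}
\ip uv=-\cosh\dist(\delta_u,\delta_v).
\end{equation}

\subsection{Boundary normals}
Write $X=\widetilde X/\Gamma$. Here $\Gamma<\SO^+(2,1)$ is a discrete, noncyclic group whose nontrivial elements are hyperbolic, and the universal cover $\widetilde X\subset\HH$ is the convex hull of the limit set of $\Gamma$. In particular, $\Gamma$ determines $X$.

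The set $\widetilde X$ is an intersection of half-planes, one for each of its boundary lines. Let $U$ be the set of their outward normals; it is invariant under $\Gamma$. Any two boundary lines have a common perpendicular, and these perpendiculars are exactly the lifts of the orthogeodesics of $X$. By \eqref{eq:distance},
\begin{equation}\label{eq:spectrum}
\mathcal O_{\cosh}(X)=\{-\ip uv\mid u,v\in U,\ u\ne v\}.
\end{equation}

\begin{lem}\label{lem:basis}
Let $u\in U$. Every generating set of $\Gamma$ contains an element $s$ such that $s^{-1}u,\ u,\ su$ is a basis of $\RR^3$.
\end{lem}

\begin{proof}
The stabilizer of $u$ in $\Gamma$ is a discrete group of translations along $\delta_u$, so it is cyclic. Hence some generator $s$ does not fix $u$. Neither does $s^2$, since the eigenvalues of $s$ are positive and distinct. Thus $s^{-1}u,u,su$ are distinct elements of $U$. By \eqref{eq:spectrum} their pairwise inner products are $-a,-b,-c$ with $a,b,c>1$, so their Gram determinant $1-a^2-b^2-c^2-2abc$ is nonzero.
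\end{proof}

\section{The finiteness of OI surfaces}\label{sec:finite}

We work with the following wider class of surfaces. The OI surfaces are the case $d=1$.

\begin{defi}[\cite{DL25}]
Let $d$ be a positive integer. The surface $X$ is \emph{$d$-almost-ortho-integral ($d$-AOI)} if $\mathcal O_{\cosh}(X)\subset\frac1d\ZZ$.
\end{defi}

By \eqref{eq:spectrum}, this says that $\ip uv\in\frac1d\ZZ$ for all $u,v\in U$.

\begin{thm}[{\cite[Theorem 3.2]{DL25}}]\label{thm:AOI}
Given $d$, $g$ and $n>0$, there are only finitely many $d$-AOI surfaces of genus $g$ with $n$ boundary components.
\end{thm}

The first step contains Theorem~\ref{thm:trace}, because $4\cosh^2(\ell/2)=2\cosh\ell+2$.

\begin{prop}\label{prop:lattice}
If $X$ is $d$-AOI, then the $\ZZ$-span $L$ of $U$ is a $\Gamma$-invariant lattice in $\RR^3$. Consequently, $2\cosh\ell(\mu)\in\ZZ$ for every closed geodesic $\mu$ of $X$, including the boundary components.
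\end{prop}

\begin{proof}
By Lemma~\ref{lem:basis}, $U$ contains a basis $u_1,u_2,u_3$ of $\RR^3$. The linear isomorphism
\[
v\longmapsto \bigl(d\ip v{u_1},\,d\ip v{u_2},\,d\ip v{u_3}\bigr)
\]
maps $L$ into $\ZZ^3$. So $L$ is discrete and spans $\RR^3$; that is, $L$ is a lattice. It is $\Gamma$-invariant because $U$ is. In a $\ZZ$-basis of $L$, every element of $\Gamma$ is an integer matrix, and an element representing $\mu$ has trace $1+2\cosh\ell(\mu)$.
\end{proof}

Define $r>0$ and $D>0$, depending only on $d$, $g$ and $n$, by
\[
\cosh 2r=1+\frac1{2d},\qquad D=\frac{8|\chi|}{r}.
\]

\begin{lem}\label{lem:diameter}
If $X$ is $d$-AOI, then $\diam X\le D$. Moreover, for every $o\in\widetilde X$, the group $\Gamma$ is generated by
\[
S=\{h\in\Gamma\mid \dist(o,ho)\le 3D\}.
\]
\end{lem}

\begin{proof}
Orthogeodesics of $X$ have cosh-length at least $1+\frac1d$. Closed geodesics have cosh-length at least $\frac32$, by Proposition~\ref{prop:lattice}. So all of them have length at least $2r$.

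Let $B\subset\HH$ be an open disk of radius $r$ centered at a point of $\widetilde X$. Any two points of $B$ are less than $2r$ apart. Hence $B$ meets at most one boundary line of $\widetilde X$, and $B$ meets each $\Gamma$-orbit at most once. It follows that $B\cap\widetilde X$ contains a half-disk and projects injectively to $X$. Every open ball of radius $r$ in $X$ therefore has area at least $\pi(\cosh r-1)\ge\pi r^2/2$.

On a shortest path of length $\diam X$, we can mark at least $(\diam X)/2r$ points at spacing $2r$. The open balls of radius $r$ about these points are disjoint, so
\[
\frac{\diam X}{2r}\cdot\frac{\pi r^2}{2}\le 2\pi|\chi|.
\]
This says that $\diam X\le D$.

Now let $h\in\Gamma$. Choose points $o=x_0,x_1,\dots,x_m=ho$ on the segment $[o,ho]\subset\widetilde X$ with consecutive distances at most $D$. Choose $h_i\in\Gamma$ with $\dist(x_i,h_io)\le D$, taking $h_0=1$ and $h_m=h$. Each $h_{i-1}^{-1}h_i$ lies in $S$, and the product of these elements is $h$.
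\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:AOI}]
Let $X$ be $d$-AOI of type $(g,n)$. Choose $u\in U$ and $o\in\delta_u$, and let $S$ be the generating set of Lemma~\ref{lem:diameter}. By Lemma~\ref{lem:basis}, there is $s\in S$ such that the vectors $u_i=s^iu$, for $i\in\{-1,0,1\}$, form a basis of $\RR^3$. For $h\in S$, consider the $3\times3$ matrix
\[
M(h)=\bigl(\ip{u_i}{hu_j}\bigr)_{i,j}.
\]
In this basis, the form has matrix $M(1)$ and the linear map $h$ has matrix $M(1)^{-1}M(h)$.

The $(i,j)$ entry of $M(h)$ equals $\ip u{wu}$, where $w=s^{-i}hs^j$. The element $w$ moves $o$ by at most $9D$, so $\dist(\delta_u,\delta_{wu})\le 9D$. The entry is $1$ if $wu=u$, and is given by \eqref{eq:distance} otherwise. In both cases it belongs to the finite set
\[
\tfrac1d\ZZ\cap[-\cosh 9D,\,1],
\]
which depends only on $d$, $g$ and $n$. Hence there are only finitely many possibilities for the pair
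\[
\bigl(M(1),\ \{M(h)\mid h\in S\}\bigr).
\]

Suppose that a second surface $X'$, with data $\Gamma'$, $S'$ and $u_i'$, gives the same pair. Then the linear map $T$ defined by $Tu_i=u_i'$ preserves the form and satisfies $TST^{-1}=S'$. One of $\pm T$ preserves $\HH$, and it is an isometry conjugating $\Gamma$ to $\Gamma'$. Thus $X$ and $X'$ are isometric.
\end{proof}

\begin{remark}
The proof of Proposition~\ref{prop:lattice} works equally well with a single orbit $\Gamma u$ in place of $U$. So the integrality of $2\cosh\ell(\mu)$ needs the hypothesis only for orthogeodesics from one boundary component to itself, as was also noted in \cite[Remark 3.7]{DL25}.
\end{remark}

\section{Ortho-integral surfaces and reflections}\label{sec:forms}

This section rests on the following consequence of \eqref{eq:reflection}:
\begin{equation}\label{eq:stable}
\text{if $L\subset\RR^3$ is a subgroup, $u\in L$, $\ip uu=1$ and $2\ip Lu\subset\ZZ$, then $\rho_u(L)=L$.}
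\end{equation}

\subsection{Constructing OI surfaces of every topological type}
For $k\in\ZZ/6\ZZ$, let
\[
e_k=\Bigl(\sqrt2\cos\frac{k\pi}3,\ \sqrt2\sin\frac{k\pi}3,\ 1\Bigr).
\]
Then
\[
\ip{e_j}{e_k}=2\cos\frac{(j-k)\pi}{3}-1\in\{1,0,-2,-3\},
\]
so the form takes integer values on the $\ZZ$-span $L_0$ of these six unit vectors. Let
\[
H=\{x\in\HH\mid \ip x{e_k}\le0\text{ for all }k\}.
\]
In the Klein model, $H$ is a regular Euclidean hexagon centered at the origin, with circumradius $\sqrt{2/3}<1$. Since $\ip{e_k}{e_{k+1}}=0$, it is a regular right-angled hyperbolic hexagon.

\begin{prop}\label{prop:tiled}
If $X$ is tiled side-to-side by copies of $H$, then $X$ is OI.
\end{prop}

\begin{proof}
Lift the tiling to $\widetilde X$, and position $\widetilde X$ so that $H$ is a tile. Because $H$ is regular, two tiles with a common side are exchanged by the reflection in that side. By \eqref{eq:stable}, if the outward normals of one of them lie in $L_0$, then so do those of the other. Every tile is joined to $H$ by a chain of adjacent tiles, so the normals of all tiles lie in $L_0$. Each boundary line of $\widetilde X$ contains a side of a tile. Hence $U\subset L_0$, and $X$ is OI by \eqref{eq:spectrum}.
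\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Finiteness is the case $d=1$ of Theorem~\ref{thm:AOI}. For existence, double $H$ along three alternate sides. This gives a pair of pants in which each boundary component consists of two sides of equal length. Glue $2g-2+n$ copies of it in the pattern of a pants decomposition of the surface of type $(g,n)$, matching vertices with vertices. The resulting surface $X_{g,n}$ is OI by Proposition~\ref{prop:tiled}.
\end{proof}

For Theorem~\ref{thm:comm} we adapt an argument credited to the referee in \cite[Section 5.3]{DL25}, using boundary length in place of the number of shortest orthogeodesics.

\begin{proof}[Proof of Theorem~\ref{thm:comm}]
The ratio $\ell(\partial X)/\area(X)$ is unchanged on passing to a finite cover. If $\sigma$ is the side length of $H$, then the ratio for $X_{0,n}$ is $\sigma n/(\pi(n-2))$. These numbers are distinct for $n\ge3$.
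\end{proof}

\subsection{Arithmeticity of the double}
We use two standard facts. If the form takes rational values on a lattice $L\subset\RR^3$, then the stabilizer $\SO^+(L)$ of $L$ in $\SO^+(2,1)$ is an arithmetic Fuchsian group \cite[Section 6.1]{Mor15}. The $\SL_2$-traces of the elements of an arithmetic Fuchsian group are algebraic integers \cite{Tak75}. Since OI surfaces are $2$-AOI, the next proposition implies Theorem~\ref{thm:double}.

\begin{prop}\label{prop:double}
The double of a $d$-AOI surface $X$ is arithmetic if and only if $X$ is $2$-AOI.
\end{prop}

\begin{proof}
Write the double as $\HH/\Delta$ with $\Gamma<\Delta$. The plane is tiled by the lifts of the two halves, one of which is $\widetilde X$. The reflections $\rho_u$, for $u\in U$, are lifts of the involution exchanging the halves, and the group they generate is transitive on the tiles. Among all lifts of the identity and of this involution, those that preserve $\widetilde X$ form $\Gamma$. So $\Delta$ lies in the group generated by $\Gamma$ and the $\rho_u$.

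If $X$ is $2$-AOI, then this group preserves the lattice $L$ of Proposition~\ref{prop:lattice}, by \eqref{eq:stable}. Thus $\Delta\le\SO^+(L)$. The index is finite because $\Delta$ is cocompact and $\SO^+(L)$ is discrete, so $\Delta$ is arithmetic.

Conversely, an orthogeodesic $\eta$ doubles to a closed geodesic with $\SL_2$-trace $\pm2\cosh\ell(\eta)$. If $\Delta$ is arithmetic, this rational number is an algebraic integer, and hence lies in $\ZZ$.
\end{proof}

\begin{remark}
The pair of pants whose three seams have cosh-length $\frac43$ is $3$-AOI by \cite[Proposition 5.14]{DL25}, and its double is not arithmetic by Proposition~\ref{prop:double}. Applying Borel's finiteness theorem to doubles therefore cannot give Theorem~\ref{thm:AOI} for all $d$.
\end{remark}

\end{document}
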